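\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def\EE{\mathcal{E}^{p,q}}
\def\NN{\mathcal{N}}
\def\DD{\mathcal{D}}
\def\R{\mathbb{R}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\PP{\mathbf{P}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Global deformations of quasi-umbilical surfaces]{Global conformal deformations of \\ quasi-umbilical timelike surfaces}
\author{Claude}
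\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C50, 53A31, 53B30, 93B05}


\keywords{Conformal Lorentz geometry, timelike surfaces, quasi-umbilical surfaces, isothermic surfaces, period problem.}

\begin{abstract}
A timelike surface in the Einstein universe of signature $(p,q)$ is weakly quasi-umbilical if all its shape operators have a double eigenvalue. Musso, Nicolodi and Pember proved that the infinitesimal conformal deformations of such a surface depend on one function of one variable, provided that the codimension is one, there are no umbilics, and the leaf space of the rulings is Hausdorff. We remove these three hypotheses, and we pass from infinitesimal to actual deformations by solving the period problem. Every weakly quasi-umbilical surface that is not totally umbilical has globally defined second order deformations depending on one function of one variable, whatever its topology. For a generic surface with finitely generated fundamental group they can be taken in smooth families through the given surface. This is not always possible: the affine isoperimetric inequality yields a quasi-umbilical cylinder which is isolated among its deformations.
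\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this paper is the deformation problem for timelike surfaces in the Einstein universe $\EE$, the manifold of null rays of $\R^{p+1,q+1}$, where $p,q\ge 1$ and $p+q\ge 3$. The identity component $G$ of $\mathrm{O}(p+1,q+1)$ acts on $\EE$ by conformal transformations, and the space forms of signature $(p,q)$ are conformal to open subsets of $\EE$. We write $\fg$ for the Lie algebra of $G$. All maps are smooth, and $X$ denotes a connected, second countable surface without boundary. It need not be orientable or of finite topology.

\vskip0.2cm
\noindent\textbf{Background and motivations.}
We call a timelike immersion $f:X\to\EE$ \textit{weakly quasi-umbilical} if, at every point and for every normal vector, the trace-free part of the shape operator has zero determinant. If in addition $f$ has no umbilical points, it is \textit{quasi-umbilical}. In Minkowski 3-space the first condition is the equation $H^2=K$ between the mean and Gauss curvatures.

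\vskip0.1cm
\noindent\textit{Conformal deformations.}
An \textit{infinitesimal deformation} of $f$ is a closed $\fg$-valued 1-form $\delta$ on $X$ which at each point $x$ takes values in the nilradical of the stabilizer of $f(x)$. These forms make up a vector space $\DD(f)$, and $f$ is \textit{isothermic} if $\DD(f)\neq0$ \cite{BDPP}. On the universal cover of $X$ one can write $\delta=\Delta^{-1}d\Delta$ with $\Delta$ valued in $G$, and $\Delta\cdot f$ is a second order deformation of $f$ in the sense of Cartan. We say that $\delta$ is \textit{integrable} if $\Delta$ is defined on $X$ itself. To find integrable elements of $\DD(f)$ is a nonlinear period problem.

\vskip0.1cm
\noindent\textit{Related work.}
Clelland \cite{Cl} showed that quasi-umbilical surfaces in Minkowski 3-space are ruled by null lines, and The \cite{The} determined their local conformal invariants. Burstall, Musso and Pember \cite{BMP} considered them in arbitrary codimension and signature, and their analysis shows that they are isothermic locally, away from a nowhere dense set. The closest result to ours is due to Musso, Nicolodi and Pember \cite[Theorem A]{MNP}. It states that a quasi-umbilical immersion in $\mathcal{E}^{1,2}$ has harmonic conformal Gauss map and that, if it is \textit{regular}, it is isothermic, with infinitesimal deformations depending on one function of one variable. Regular means that the leaf space of the rulings is Hausdorff. The period problem is pointed out in \cite[\S3.2]{MNP} but is not addressed there. The deformations obtained in that paper concern surfaces whose rulings are parametrized by an interval.

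\vskip0.1cm
\noindent\textit{Purposes.}
Our first aim is to free the theorem of \cite{MNP} from its hypotheses and to supply a converse. Our main aim is to solve the period problem.

\vskip0.2cm
\noindent\textbf{Description of results.}
We show that a weakly quasi-umbilical surface is ruled by null lines near each of its points, umbilical or not, although the rulings may pass from one null foliation to the other (Example \ref{ex:switch}). The conformal Gauss map $\NN$ is constant along the rulings, and it can take the place of the leaf space. This gives a short proof of the first result.

\vskip0.2cm
\noindent{\bf Theorem A.}\,\,\textit{A timelike immersion $f:X\to\EE$ is weakly quasi-umbilical if and only if $\dim\DD(f|_U)\ge2$ for every nonempty connected open set $U\subset X$. In this case:}

$(1)$ \textit{the conformal Gauss map of $f$ is harmonic;}

$(2)$ \textit{$f$ is isothermic, and $\DD(f)$ is infinite-dimensional and contains a form $\delta_0$ which is nonzero at every nonumbilical point;}

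$(3)$ \textit{if $f$ is quasi-umbilical, then $\DD(f)$ consists of the products of $\delta_0$ with the functions constant along the rulings, and every germ of infinitesimal deformation extends to $X$.}

\vskip0.2cm
At a point where $d\NN\neq0$, the germs of infinitesimal deformations correspond to the germs of an arbitrary function $\ell$ of one variable. We say that a property holds for \textit{generic germs} at $x$ if, for some $m$, it holds whenever the $m$-jet of $\ell$ at $x$ lies outside a proper algebraic subset. The main result of the paper is the following.

\vskip0.2cm
\noindent{\bf Theorem B.}\,\,\textit{Let $f:X\to\EE$ be weakly quasi-umbilical and not totally umbilical. At every point of a nonempty open subset of $X$, generic germs of infinitesimal deformations extend to integrable infinitesimal deformations of $f$. Thus $f$ has pairwise noncongruent second order deformations, defined on all of $X$, which depend on one function of one variable.}

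\vskip0.2cm
The difficulty is greatest when $\pi_1(X)$ is infinitely generated, since infinitely many period conditions may then involve the values of $\ell$ on the same arc. We regard the equation for $\Delta$ as a control system with control $\ell$ and prove that it is approximately controllable on arbitrarily short intervals. We then build $\Delta$ on one transversal to the rulings after another, by an extension procedure of Whitney type.

When $\pi_1(X)$ is finitely generated one can say more, and one can ask whether $f$ may be deformed continuously.

\vskip0.2cm
\noindent{\bf Theorem C.}\,\,$(1)$ \textit{Let $f:X\to\EE$ be weakly quasi-umbilical, with $\pi_1(X)$ finitely generated. At every point of an open dense subset of $\{d\NN\neq0\}$, all germs of infinitesimal deformations extend to integrable ones. If $f$ is nondegenerate at some point then, for every $k$, it belongs to a smooth $k$-parameter family of pairwise noncongruent second order deformations.}

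$(2)$ \textit{There is an embedded, regular, quasi-umbilical cylinder in $\mathcal{E}^{1,2}$ such that every second order deformation sufficiently $C^3$-close to it is congruent to it.}

\vskip0.2cm
Here \textit{nondegenerate} means that the derivatives of the Pl\"ucker vector of the rulings span $\Lambda^2\R^{p+1,q+1}$ (Definition \ref{d:ruling}). The cylinder in (2) is half of the tube along the biisotropic circle of \cite{MNP}. It shows that the deformations in Theorem \ref{thmB} cannot in general be found by perturbing $f$. We do not know whether the restriction to generic germs in Theorem \ref{thmB} is necessary for surfaces of infinite topology.

\vskip0.2cm
Section \ref{s2} collects the structure equations and the basic facts on deformations. Section \ref{s3} proves Theorem \ref{thmA}. Section \ref{s4} studies the equation for $\Delta$ along one transversal. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{thmB} and \ref{thmC}.

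\section{Preliminaries}\label{s2}

\subsection{Timelike immersions}

We identify $\fg$ with $\Lambda^2\R^{p+1,q+1}$ by $(a\wedge b)c=\langle a,c\rangle b-\langle b,c\rangle a$. The nilradical of the stabilizer of a null ray $[\sigma]$ is then the abelian subalgebra $\sigma\wedge\sigma^\perp$. The symbol $|\cdot|$ denotes an auxiliary Euclidean norm. We use the formalism of \cite{BPP}, in the timelike version of \cite{Wa}, with a different normalization.

Let $f:X\to\EE$ be a timelike immersion. A \textit{box} is a coordinate rectangle for a system of null coordinates $(u,v)$. After replacing $v$ by $-v$ if necessary, $f$ has a unique lift $\sigma$ on the box with $\langle\sigma_u,\sigma_v\rangle=-1$. Put $\tau=\sigma_{uv}$. Then $\langle\tau,\sigma\rangle=1$, and $\tau$ is orthogonal to $\sigma_u$ and $\sigma_v$. The \textit{conformal Gauss map}
\[
\NN=\spn\{\sigma,\sigma_u,\sigma_v,\tau\}
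\]
is a globally defined map from $X$ to the Grassmannian of subspaces of signature $(2,2)$. The bundle $\NN^\perp$, with its induced connection $D$, is the conformal normal bundle. Since $\sigma_{uu}$ and $\sigma_{vv}$ are orthogonal to $\sigma$, $\sigma_u$, $\sigma_v$, we have
\begin{equation}\label{hill}
\sigma_{uu}=-s_1\sigma+\kappa_1,\qquad \sigma_{vv}=-s_2\sigma+\kappa_2,
\end{equation}
with $\kappa_1,\kappa_2\in\NN^\perp$. For a section $\xi$ of $\NN^\perp$, taking scalar products with $\sigma,\sigma_u,\sigma_v,\tau$ gives
\begin{equation}\label{weingarten}
\begin{split}
\xi_u&=D_u\xi+\langle\xi,\kappa_1\rangle\sigma_v-\langle\xi,D_v\kappa_1\rangle\sigma,\\
\xi_v&=D_v\xi+\langle\xi,\kappa_2\rangle\sigma_u-\langle\xi,D_u\kappa_2\rangle\sigma.
\end{split}
\end{equation}
The normal part of $(\sigma_{uu})_{vv}=(\sigma_{vv})_{uu}$ is the Codazzi equation
\begin{equation}\label{codazzi}
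D_vD_v\kappa_1+s_2\kappa_1=D_uD_u\kappa_2+s_1\kappa_2 .
\end{equation}
The trace-free second fundamental form is represented by $\kappa_1du^2+\kappa_2dv^2$. So the determinant of the trace-free shape operator in the direction $\xi$ is a nonzero multiple of $\langle\kappa_1,\xi\rangle\langle\kappa_2,\xi\rangle$. Hence $f$ is weakly quasi-umbilical if and only if at each point $\kappa_1=0$ or $\kappa_2=0$.

\subsection{Isothermic maps and deformations}

The two lemmas of this subsection are timelike versions of known facts of M\"obius geometry (cf.\ \cite{BDPP,BPP,BS,Mu}).

\begin{lemma}\label{l:inf}
On a box, the infinitesimal deformations of $f$ are the forms
\begin{equation}\label{delta}
\delta=\ell_1(u)\,\sigma\wedge\sigma_v\,du+\ell_2(v)\,\sigma\wedge\sigma_u\,dv,
\qquad\text{where}\quad \ell_2\kappa_1=\ell_1\kappa_2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\sigma\wedge(a_1du+a_2dv)$ with $a_i\in\sigma^\perp$. Modulo $\sigma$, the equation $d\delta=0$ gives $\sigma_u\wedge a_2\equiv\sigma_v\wedge a_1$. So we may take $a_1=\ell_1\sigma_v+b\sigma_u$ and $a_2=\ell_2\sigma_u-b\sigma_v$, for some functions $\ell_1,\ell_2,b$. What remains of $d\delta=0$ is $(a_2)_u-(a_1)_v\in\R\sigma$. The component along $\tau$ gives $b=0$. The others then give $(\ell_1)_v=(\ell_2)_u=0$ and $\ell_2\kappa_1=\ell_1\kappa_2$.
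\end{proof}

\begin{defn}
A map $\hat f:X\to\EE$ is a \textit{second order deformation} of $f$ if there is a map $\Delta:X\to G$ such that $\hat f$ and $\Delta(x)\cdot f$ have the same 2-jet at $x$, for every $x\in X$. Two maps are \textit{congruent} if they differ by a constant element of $\mathrm{O}(p+1,q+1)$.
\end{defn}

\begin{lemma}\label{l:def}
If $\delta=\Delta^{-1}d\Delta$ belongs to $\DD(f)$, then $\hat f=\Delta\cdot f$ is a second order deformation of $f$. Its invariants are
\begin{equation}\label{hat}
\hat s_i=s_i-\ell_i,\qquad \hat\kappa_i=\Delta\kappa_i,\qquad \hat D=\Delta\circ D\circ\Delta^{-1},
\end{equation}
and distinct forms $\delta$ give noncongruent deformations. If $p+q=3$, every second order deformation arises in this way.
\end{lemma}

\begin{proof}
Put $\hat\sigma=\Delta\sigma$. By \eqref{delta}, we have $d\hat\sigma=\Delta\,d\sigma$ and
\[
\hat\sigma_{uu}=\Delta(\sigma_{uu}+\ell_1\sigma),\qquad
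\hat\sigma_{uv}=\Delta\tau,\qquad
\hat\sigma_{vv}=\Delta(\sigma_{vv}+\ell_2\sigma).
\]
Also, $\delta$ annihilates $\NN^\perp$. This proves the second order contact and \eqref{hat}. Congruent maps have the same $\hat s_i$, and hence come from the same $\delta$.

Conversely, let $\Delta$ realize a second order deformation, and write $\Delta^{-1}d\Delta=\delta=\delta_udu+\delta_vdv$. Contact of first order gives $\delta_i\sigma=a_i\sigma$ for some functions $a_i$. Contact of second order gives $\delta_i\sigma_j\equiv a_i\sigma_j$ modulo $\sigma$, for $i,j\in\{u,v\}$. Since $\delta_i$ is skew, $a_i=0$. Thus $\delta_i$ annihilates $\sigma$ and induces on $\sigma^\perp/\sigma$ a skew map which vanishes on the tangent plane. If $p+q=3$ this map is zero, so $\delta_i\in\sigma\wedge\sigma^\perp$. This subalgebra is abelian, so the Maurer--Cartan equation reduces to $d\delta=0$.
\end{proof}

\section{Weakly quasi-umbilical immersions}\label{s3}

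\subsection{The rulings}

\begin{lemma}\label{l:ruled}
If $f$ is weakly quasi-umbilical, then on every box one of $\kappa_1$, $\kappa_2$ vanishes identically.
\end{lemma}

\begin{proof}
The interiors of $\{\kappa_1=0\}$ and $\{\kappa_2=0\}$ have dense union. On each of them one side of \eqref{codazzi} is zero. Hence both sides are zero on the whole box. Suppose that $\kappa_1(u_0,v_0)\neq0$. For $u$ near $u_0$, the section $v\mapsto\kappa_1(u,v)$ is a nonzero solution of a linear second order equation, so its zeros are isolated. Therefore $\kappa_2(u,v)=0$ for $u$ near $u_0$ and all $v$. Since $u\mapsto\kappa_2(u,v)$ also solves a linear equation, it vanishes identically.
\end{proof}

From now on we label the coordinates so that $\kappa_2=0$. Then $\NN$ depends only on $u$, by \eqref{weingarten}. So does $\sigma\wedge\sigma_v$, by \eqref{hill}. Thus the curves $u=\mathrm{const}$ are mapped into null lines, the \textit{rulings}. At a point where $d\NN\ne0$, one of $\kappa_1$, $D_v\kappa_1$ is nonzero. Near such a point \eqref{delta} forces $\ell_2=0$, and $\ell=\ell_1$ is arbitrary.

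\begin{defn}\label{d:ruling}
The curve $P(u)=\sigma\wedge\sigma_v\in\fg$ is the \textit{ruling curve} of the box. The immersion is \textit{nondegenerate} at a point if $P,P',P'',\dots$ span $\fg$ there.
\end{defn}

\subsection{Global infinitesimal deformations}

Call a function $t:X\to\R$ \textit{basic} if every point lies in a box on which $\kappa_2=0$ and $t=t(u)$. For instance, $\theta\circ\NN$ is basic for every function $\theta$ on the Grassmannian. To a basic function we associate the map
\begin{equation}\label{globalP}
\PP_t=-\sigma\wedge d\sigma(\grad t):X\to\fg,
\end{equation}
where the gradient refers to the metric $\langle d\sigma,d\sigma\rangle$. This does not depend on the choice of the lift $\sigma$. On a box as above, $\PP_t=t'(u)P(u)$. So $\PP_t$ vanishes exactly where $dt$ does, and $\PP_t\,dt\in\DD(f)$ by Lemma \ref{l:inf}. Where $dt\neq0$ we may take $u=t$, and then $\PP_t=P(t)$.

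\begin{thmx}\label{thmA}
A timelike immersion $f:X\to\EE$ is weakly quasi-umbilical if and only if $\dim\DD(f|_U)\ge2$ for every nonempty connected open set $U\subset X$. In this case:

$(1)$ the conformal Gauss map of $f$ is harmonic;

$(2)$ $f$ is isothermic, and $\DD(f)$ is infinite-dimensional and contains a form $\delta_0$ which is nonzero at every nonumbilical point;

$(3)$ if $f$ is quasi-umbilical, then $\DD(f)$ consists of the products of $\delta_0$ with the functions constant along the rulings, and every germ of infinitesimal deformation extends to $X$.
\end{thmx}

\begin{proof}
Let $f$ be weakly quasi-umbilical. In null coordinates the tension field of $\NN$ is a multiple of $\nabla_{\partial_u}\NN_v$, and $\NN_v=0$. This proves (1).

There is a nonconstant basic function $t$. This is clear if $\NN$ is not constant. If $\NN$ is constant, then $f$ is totally umbilical and the null planes of $\NN$ form two circles. Sending $x$ to the plane of the first circle that contains $f(x)$ is a submersion $X\to S^1$ with null fibers, and we compose it with a nonconstant function on $S^1$. The forms $\ell(t)\PP_t\,dt$, with $\ell\in C^\infty(\R)$, span an infinite-dimensional subspace of $\DD(f)$. The same argument applies to $f|_U$.

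Next, let $(\theta_1,\dots,\theta_N)$ embed the Grassmannian in $\R^N$, and put
\[
\delta_0=\sum\nolimits_a\PP_{t_a}dt_a,\qquad t_a=\theta_a\circ\NN .
\]
On a box, $\delta_0=\big(\sum_a t_a'(u)^2\big)P\,du$. This is nonzero wherever $d\NN\neq0$, and in particular at the nonumbilical points. This proves (2).

If there are no umbilics, every infinitesimal deformation is locally $\ell(u)P\,du$, which gives the first part of (3). Given $x$, choose $a$ such that $dt_a|_x\neq0$. Every germ at $x$ is then the germ of $\ell(t_a)\PP_{t_a}dt_a$ for some $\ell\in C^\infty(\R)$.

Finally, suppose that $f$ is not weakly quasi-umbilical. Take an open box $U$ on which $\kappa_1$ and $\kappa_2$ have no zeros, and a value $u_0$ of $u$. If $\ell_1(u_0)=0$ in \eqref{delta}, then $\ell_2\equiv0$, and hence $\ell_1\equiv0$. So $\dim\DD(f|_U)\le1$.
\end{proof}

\begin{ex}\label{ex:switch}
In the presence of umbilics, $\delta_0$ cannot always be chosen without zeros. Let $\beta$ vanish on $(-\infty,0]$, with $\beta''>0$ on $(0,\infty)$. In Minkowski space with the metric $dz^2-2\,dx\,dy$, consider the graph $z=\beta(x)+\beta(y)$ over $\{\min(x,y)<0\}$. It is ruled by the null lines $x=\mathrm{const}$ where $y<0$, and by the null lines $y=\mathrm{const}$ where $x<0$. A null curve issuing from the quadrant $\{x,y<0\}$ enters the nonumbilical region transversally to the rulings. By \eqref{delta}, both $\ell_1$ and $\ell_2$ vanish on the quadrant, for every $\delta\in\DD(f)$.
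\end{ex}

\section{The deformation equation}\label{s4}

Let $P(t)$ be a ruling curve. For $\delta=\ell(t)P(t)\,dt$, the equation $\Delta^{-1}d\Delta=\delta$ reads
\begin{equation}\label{ode}
\Delta'=\ell\,\Delta P .
\end{equation}
We call $\ell$ a \textit{control} and $(\ell,\Delta)$ a \textit{solution}. The solution is \textit{trivial} on a set if $\ell=0$ and $\Delta=1$ there. The \textit{holonomy} of $\ell$ on $[a,b]$ is $\Hol(\ell)=\Delta(a)^{-1}\Delta(b)$.

Let $\Psi$ solve \eqref{ode} with $\Psi(a)=1$, and put $\tilde P=\Ad(\Psi)P$. For any function $w$,
\begin{equation}\label{variation}
\Hol(\ell+w)=E(b)\Hol(\ell),\qquad\text{where}\quad E'=wE\tilde P,\quad E(a)=1 .
\end{equation}
To first order in $w$, we have $E(b)=1+\int w\tilde P\,dt$. Moreover,
\[
\tilde P^{(k)}=\Ad(\Psi)\nabla_\ell^kP,\qquad \nabla_\ell=\frac{d}{dt}+\ell\ad P .
\]

We need some algebraic properties of $P$. Since $\kappa_2=0$, we have $\langle\tau,\tau\rangle=-\langle\tau_v,\sigma_u\rangle=0$. It follows that $P'=\sigma_u\wedge\sigma_v+\sigma\wedge\tau$ acts as $-1$ on $\spn\{\sigma,\sigma_v\}$, as $1$ on $\spn\{\sigma_u,\tau\}$, and as $0$ on $\NN^\perp$. So, for each $t$, the eigenspaces of $\ad P'$ give a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, with $\fg_{-2}=\R P$ and $\fg_2=\R Q$, where $Q=\tau\wedge\sigma_u$. From \eqref{hill} and \eqref{weingarten} we compute
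\[
P''=-2Q-2s_1P+\kappa_1\wedge\sigma_v+\sigma\wedge D_v\kappa_1 .
\]
Thus
\begin{equation}\label{sl2}
[P',P]=-2P,\quad [P',Q]=2Q,\quad [Q,P]=P',\quad P''+2Q\in\fg_{-1}\oplus\fg_{-2}.
\end{equation}

\subsection{Nonsingular controls}

Put
\[
W_\ell(t)=\spn\{\nabla_\ell^kP(t)\mid k\ge0\}.
\]
This space depends only on the Taylor series of $P$ and $\ell$ at $t$. Let $d$ be an upper bound for $\dim W_\ell(t)$, valid for all $\ell$ and $t$. We say that $\ell$ is \textit{nonsingular} at $t$ if $\dim W_\ell(t)=d$. The use of such controls is borrowed from Sontag \cite{So} and Coron \cite{Co}.

\begin{lemma}\label{l:alg}
Let $\ell$ be nonsingular at $t_0$. Then $\fh=W_\ell(t_0)$ is a Lie subalgebra of $\fg$, and the corresponding connected subgroup $H$ is closed. On an open interval containing $t_0$ we have $W_\ell(t)=\fh$, and $P(J)$ generates $\fh$ for each of its open subintervals $J$.
\end{lemma}

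\begin{proof}
Choose $m$ and a neighborhood $[a,b]$ of $t_0$ on which the vectors $\nabla_\ell^kP$, $k\le m$, have rank $d$. The same holds for $\ell+cw$, if $w\in C_c^\infty(a,b)$ and $c$ is small. For each of these controls, the derivatives of $\tilde P$ span a smooth bundle of rank $d$ which is closed under differentiation, and hence constant. Evaluating at $a$ and at $b$, we find
\[
W_\ell(a)=\Ad(\Hol(\ell+cw))\,W_\ell(b).
\]
Thus $\Hol(\ell+cw)\Hol(\ell)^{-1}$ normalizes $W_\ell(a)$. Differentiating at $c=0$, so does $\int w\tilde P\,dt$. These integrals span $W_\ell(a)$, which is therefore a subalgebra $\fh$.

As $\Psi'\Psi^{-1}=\ell\tilde P\in\fh$, the curve $\Psi$ lies in $H$. So $W_\ell(t)=\fh$ on $[a,b]$, and in particular $P(t)\in\fh$. The subalgebra generated by $P(J)$ contains $W_\ell(t)$ for $t\in J$, so it equals $\fh$. By \eqref{sl2}, $P(t)\in[\fh,\fh]$, whence $\fh=[\fh,\fh]$. The derived algebra of a linear Lie algebra is algebraic \cite[Corollary 7.9]{Bo}, so $H$ is closed.
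\end{proof}

For the rest of this section $P$ is restricted to an interval as in Lemma \ref{l:alg}. The next lemma says that small changes of the holonomy on a short interval have polynomial cost.

\begin{lemma}\label{l:cost}
Let $\ell$ be a control on $[a,a+\varepsilon]$. Suppose that $\ell$ and $P$ have $C^{m+1}$ norms at most $C$, and that the map $\R^{m+1}\to\fh$, $c\mapsto\sum_{j=0}^m c_j\nabla_\ell^jP(a)$, has a right inverse of norm at most $C$. If $\varepsilon\le\varepsilon_0$ and $g\in H$ satisfies $|g-1|\le\varepsilon^{2m+1}$, there is $w\in C_c^\infty(a,a+\varepsilon)$ such that
\[
\Hol(\ell+w)=g\Hol(\ell),\qquad |w^{(k)}|\le C_k\,\varepsilon^{-m-1-k}|g-1|\quad(k\ge0).
\]
The constants $\varepsilon_0>0$ and $C_0,C_1,\dots$ depend only on $C$, $m$ and $H$.
\end{lemma}

\begin{proof}
Fix $\varphi_0,\dots,\varphi_m\in C_c^\infty(0,1)$ such that, for $k\le m$, the integral $\int\varphi_j(s)s^k\,ds$ equals $j!$ if $k=j$ and $0$ otherwise. Put $w_j(t)=\varepsilon^{-j-1}\varphi_j((t-a)/\varepsilon)$. By Taylor's formula,
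\[
\int w_j\tilde P\,dt=\nabla_\ell^jP(a)+O(\varepsilon),\qquad \int|w_j|\,dt=O(\varepsilon^{-m}).
\]
Take $w=\sum c_jw_j$ in \eqref{variation}. For small $\varepsilon$, the differential at $0$ of $c\mapsto E(a+\varepsilon)\in H$ has a right inverse of norm at most $2C$. The second derivatives of this map are $O(\varepsilon^{-2m})$ for $|c|\le\varepsilon^m$. By the inverse function theorem, every $g\in H$ with $|g-1|$ less than a fixed small multiple of $\varepsilon^{2m}$ is attained, with $|c|=O(|g-1|)$.
\end{proof}

\subsection{Controllability on short intervals}

The following proof enlarges the set of available directions step by step, as in the saturation method of Jurdjevic and Kupka \cite{JK}.

\begin{prop}\label{p:dense}
For every open interval $I$, the holonomies of the controls in $C_c^\infty(I)$ are dense in $H$.
\end{prop}

\begin{proof}
For an open interval $J\subset I$, let $R(J)\subset H$ be the closure of the set of holonomies of the controls in $C_c^\infty(J)$. If $J_1,J_2\subset J$ and $J_1$ lies to the left of $J_2$, then $R(J_1)R(J_2)\subset R(J)$.

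Call a smooth map $g:I\to H$ a \textit{jump} if $g(t)\in R(J)$ whenever $t\in J$. A product of jumps is a jump, since $g_1(t)g_2(t)$ is the limit of $g_1(t-\varepsilon)g_2(t+\varepsilon)$. Call a smooth map $Z:I\to\fh$ \textit{admissible} if $\exp(aZ)$ is a jump for every $a\in\R$. Let $\mathcal G$ be the group of jumps generated by the maps $\exp Z$, with $Z$ admissible. Admissible maps remain admissible when multiplied by functions or conjugated by elements of $\mathcal G$. Controls concentrating at a point show that $P$ is admissible.

Let $g\in\mathcal G$, let $Y$ be admissible, and put $B=g^{-1}g'+Y$. If $[t_0,t_1]\subset J$, the solution of $\Phi'=\Phi B$, $\Phi(t_0)=1$, satisfies $\Phi(t_1)\in R(J)$. Indeed, $\Phi(t_1)$ is the limit of the ordered products of the factors
\[
g(\tau_i)^{-1}g(\tau_{i+1})\exp\big((\tau_{i+1}-\tau_i)Y(\tau_{i+1})\big)
\]
over subdivisions $(\tau_i)$ of $[t_0,t_1]$, and these products lie in $R(J)$. Applying this on $[t,t+c/\lambda_a]$, we obtain:

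\vskip0.1cm
$(*)$ \textit{If the maps $B_a$ are of the above form, $\lambda_a\to+\infty$, and $B_a/\lambda_a\to B$ locally uniformly, with $B$ smooth, then $\exp(cB)$ is a jump for every $c\ge0$.}

\vskip0.1cm
\noindent\textit{Step 1. If $Z$ is admissible and $[Z,Z']=\varphi Z$ for a smooth function $\varphi$, then $Z'$ is admissible.} For $g=\exp(aZ)$ we have
\[
g^{-1}g'=\int_0^ae^{-b\ad Z}Z'\,db=aZ'-\tfrac12a^2\varphi Z .
\]
Take $Y=\frac12a^2\varphi Z$, and use $(*)$ with $\lambda_a=|a|$ and $a\to\pm\infty$. In particular, $P'$ is admissible.

\vskip0.1cm
\noindent\textit{Step 2. $Q$ is admissible.} For $g=\exp(-aP')$ and $a\to+\infty$, \eqref{sl2} gives
\[
g^{-1}g'=-\int_0^ae^{b\ad P'}P''\,db=e^{2a}Q+O(1).
\]
So $Q\in\fh$, and $\exp Q$ is a jump by $(*)$. Hence $\nu=\exp(-P)\exp(Q)\exp(-P)$ is a jump. Now $(P,Q,-P')$ is a standard $\mathfrak{sl}_2$-triple, and $\nu$ is the image of a rotation by $\pi/2$ under the corresponding representation of $\mathrm{SL}(2,\R)$. Thus $\nu^4=1$ and $\Ad(\nu)P=-Q$. Therefore $\exp(aQ)=\nu\exp(-aP)\nu^3$ is a jump for every $a\in\R$.

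\vskip0.1cm
\noindent\textit{Step 3.} Let $\fn(t)=\spn\{\Ad(g(t))P(t)\mid g\in\mathcal G\}$. This space is invariant under $\Ad(g(t))$ for $g\in\mathcal G$, so it is normalized by the values at $t$ of all admissible maps. Being spanned by such values, it is a subalgebra. It contains $P$ and, by Step 2, also $P'=[Q,P]$.

Let $Z=\Ad(g)P$, with $g\in\mathcal G$, and put
\[
T=\Ad(g^{-1})Z'=P'+[g^{-1}g',P].
\]
Since $P\in\fg_{-2}$ and $[\fg_2,P]=\R P'$, we can write $T=cP'+T_{-1}+T_{-2}$, with $T_k\in\fg_k$. Then $[P,T]=2cP$, that is, $[Z,Z']=2cZ$. By Step 1, $Z'$ is admissible, and so is $T$. Hence $[T,P']=T_{-1}+2T_{-2}$ lies in $\fn$. As $T_{-2}\in\R P$, it follows that $T\in\fn$, and so $Z'\in\fn$.

Take an open interval $J$ on which $\dim\fn(t)$ is maximal. There $\fn$ is a smooth bundle spanned by sections whose derivatives lie in $\fn$, so it is constant. It is a subalgebra of $\fh$ containing $P(J)$, hence equal to $\fh$. For $t\in J$, the values $Z(t)$ of the admissible maps thus span $\fh$, and their one-parameter subgroups generate $H$. Therefore $R(I)=H$.
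\end{proof}

We can now return a solution to the identity, keeping it nonsingular on a prescribed meager set.

\begin{lemma}\label{l:close}
Let $M\subset\R$ be meager. Let $(\ell,\Delta)$ be a solution near $t_0$, with $\Delta\in H$ and $\ell$ nonsingular at $t_0$. There are $t_2>t_0$, arbitrarily close to $t_0$, and a solution with values in $H$ which equals $(\ell,\Delta)$ for $t\le t_0$, is trivial for $t\ge t_2$, and is nonsingular at each point of $M\cap[t_0,t_2]$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Choose $m$ and $t_0<t_1<t_2$, with $t_2\notin M$, such that the vectors $\nabla_\ell^kP$, $k\le m$, span $\fh$ on $[t_0,t_2]$. By \eqref{variation} and the inverse function theorem, small changes of $\ell$ supported in $(t_0,t_1)$ move $\Delta(t_1)$ over a nonempty open set $\Omega\subset H$, and they preserve nonsingularity. So it suffices to find a control on $[t_1,t_2]$ which has the Taylor series of $\ell$ at $t_1$, is flat at $t_2$, has holonomy in $\Omega^{-1}$, and is nonsingular on $M\cap(t_1,t_2)$.

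Cutting $\ell$ off just after $t_1$ and applying Proposition \ref{p:dense} on the remaining interval, we get a control $\ell^*$ with the first three properties. Let $\chi$ be positive on $(t_1,t_2)$ and flat at the endpoints. For small $c\in\R^{m+1}$, the same three properties hold for
\[
\ell_c=\ell^*+\chi(t)(c_0+c_1t+\dots+c_mt^m).
\]
Let $F(t,c)$ be the sum of the squares of the $d\times d$ minors of $(\nabla^k_{\ell_c}P(t))_{k\le m}$. For $t\in(t_1,t_2)$ this is a polynomial in $c$. It is not the zero polynomial, since for some $c$ the $m$-jet of $\ell_c$ at $t$ is that of $\ell$. Hence the zero set of $F$ is covered by countably many hypersurfaces
\[
\Sigma=\{(t,c)\mid F_1=0,\ \partial F_1/\partial c_i\neq0\},
\]
where $F_1$ is $F$ or one of its partial derivatives with respect to $c$.

The function $t$ is a submersion on $\Sigma$, so $\Sigma\cap\{t\in M\}$ is meager in $\Sigma$. Its image under the projection $\Sigma\to\R^{m+1}$ is also meager. Indeed, the critical values form a $\sigma$-compact null set, and away from the critical points the projection is a local diffeomorphism. By Baire's theorem there are arbitrarily small $c$ such that $F(t,c)\ne0$ for all $t\in M\cap(t_1,t_2)$. The proof on the left of $t_0$ is the same.
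\end{proof}

\section{Global deformations: the general case}\label{s5}

Let $f$ be weakly quasi-umbilical and not totally umbilical. Fix a nonconstant basic function $t=\theta\circ\NN$, write $\PP=\PP_t$, and let
\[
X_1=\{dt\neq0\}=\{\PP\neq0\}.
\]
On $X_1$ we use only boxes with $u=t$. Let $d$ be the largest value of $\dim W_\ell$, over all points of $X_1$ and all controls. The set $U\subset X_1$ of points at which some control is nonsingular is open and nonempty.

Fix $x\in U$ and a control $\ell$ which is nonsingular at $x$. Let $\fh$ and $H$ be as in Lemma \ref{l:alg}, and put $c_0=\frac12|\PP(x)|$. Cover $X_1$ by the interiors of compact boxes $B_1,B_2,\dots\subset X_1$, with $x$ interior to $B_1$. Let $P_n$ be the ruling curve of $B_n$. It is defined near the compact interval $A_n=t(B_n)$, and we extend it to a compactly supported smooth map $\R\to\fg$. Define
\[
\begin{split}
O_n&=\{t\in A_n\mid |P_n(t)|>c_0,\ \text{and $W_{\ell^*}(t)=\fh$ for $P_n$ and some control $\ell^*$}\},\\
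K_{ij}&=\{t\in A_i\cap A_j\mid P_i-P_j\ \text{is flat at}\ t\},\qquad M=\bigcup\nolimits_{i,j}\partial K_{ij}.
\end{split}
\]
By Lemma \ref{l:alg}, $O_n$ is open in $A_n$, and the results of Section \ref{s4} apply near each of its points, always with the same group $H$. Whether $t\in A_n$ belongs to $O_n$ depends only on the Taylor series of $P_n$ at $t$. The sets $K_{ij}$ are compact, so $M$ is meager.

We shall construct solutions on the intervals $A_n$ which agree on the sets $K_{ij}$. For an induction on $n$ to work, they must also nearly agree close to these sets, in a sense that we now define.

\subsection{A distance on the transversals}

Put $\omega_n=1+\|P_n\|_{C^n(\R)}$. A \textit{chain} from $(i,t)$ to $(j,t')$ consists of indices $i=n_1,\dots,n_N=j$ and numbers $t=t_0,\dots,t_N=t'$ such that $t_{a-1},t_a\in A_{n_a}$ for $1\le a\le N$, and $t_a\in K_{n_an_{a+1}}$ for $1\le a<N$. Its length is $\sum_a\omega_{n_a}|t_a-t_{a-1}|$. The infimum of the lengths of chains is a pseudo-distance, possibly infinite, on the disjoint union of the $A_n$. It is never less than $|t-t'|$.

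For $t\in A_j$, let $\rho_{ji}(t)$ be the distance from $(j,t)$ to $\{i\}\times A_i$. The function $\rho_{ji}$ is either $\omega_j$-Lipschitz or identically infinite. We write $g=O(r^\infty)$ if $|g^{(k)}|\le C_{k,N}\,r^N$ for all $k$ and $N$. In this section the constants may depend on the indices of the functions being compared, but not on the point.

\begin{lemma}\label{l:chain}
We have $P_j-P_i=O(\rho_{ji}^\infty)$ on $A_j$. In particular, the zero set of $\rho_{ji}$ is $K_{ji}$.
\end{lemma}

\begin{proof}
Consider a chain of length $L$ from $(i,t)$ to $(j,t')$. On its $a$th segment put $z_k(s)=P_{n_a}^{(k)}(s)-P_i^{(k)}(s)$. The function $z_k$ is continuous along the chain, vanishes at its initial point, and satisfies $dz_k=z_{k+1}\,ds$.

By the choice of the weights, $|z_{k+1}|\le C_k\,\omega_{n_a}$ on the $a$th segment, with $C_k$ depending only on $k$ and $i$. Hence $\sup|z_k|\le C_kL$. Also $\sup|z_k|\le L\sup|z_{k+1}|$. It follows that $\sup|z_k|\le C_{k+N}L^{N+1}$. Evaluate at $t'$ and take the infimum over $t$ and over all chains.
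\end{proof}

\begin{defn}
Let $g_i$, $g_j$ be smooth functions on $\R$, bounded together with each derivative, and attached to the indices $i$, $j$. They are \textit{compatible} if $g_j-g_i=O(\rho_{ji}^\infty)$ on $A_j$.
\end{defn}

If $g_i$ and $g_j$ are compatible then, for every $n$,
\begin{equation}\label{triangle}
g_j-g_i=O\big((\rho_{ni}+\rho_{nj})^\infty\big)\quad\text{on } A_n .
\end{equation}
Indeed, given $t\in A_n$, let $(j,t')$ be a point of $\{j\}\times A_j$ nearest to $(n,t)$. Then $|t-t'|\le\rho_{nj}(t)$ and $\rho_{ji}(t')\le\rho_{ni}(t)+\rho_{nj}(t)$, and we apply Taylor's formula at $t'$. The case $n=i$ shows that compatibility is a symmetric relation.

\subsection{Extension to a new transversal}

\begin{defn}
A solution $(\ell_n,\Delta_n)$ of $\Delta_n'=\ell_n\Delta_nP_n$ on $A_n$, with values in $H$, is \textit{good} if

(a) it is trivial near each point of $A_n\setminus O_n$;

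(b) for each $t\in M\cap A_n$, it is trivial near $t$ or nonsingular at $t$.
\end{defn}

We always extend $\ell_n$ and $\Delta_n$ to smooth maps from $\R$ to $\R$ and $H$, constant near $\pm\infty$. The extension need not be a solution outside $A_n$. We take it trivial near an endpoint of $A_n$ whenever the solution is. Two solutions are compatible if both the $\ell$'s and the matrix-valued functions $\Delta$ are.

The next proof adapts the extension method of Whitney \cite{Wh} to equation \eqref{ode}.

\begin{prop}\label{p:extend}
Given good, pairwise compatible solutions on $A_1,\dots,A_{n-1}$, there is a good solution on $A_n$ compatible with all of them.
\end{prop}

\begin{proof}
Put $K=\bigcup_{i<n}K_{ni}$ and $r=\min_{i<n}\rho_{ni}$. If $K$ is empty, then $r$ has a positive lower bound and we take the trivial solution. Otherwise $r$ is an $\omega_n$-Lipschitz function on $A_n$ with zero set $K$.

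For $t_0\in K$ let $S(t_0)=\{i<n\mid t_0\in K_{ni}\}$. By \eqref{triangle}, the pairs $(\ell_i,\Delta_i)$ with $i\in S(t_0)$ have the same Taylor series at $t_0$. We define $\ell_n(t_0)$ and $\Delta_n(t_0)$ to be their common values. Note that if $i\notin S(t_0)$, then $\rho_{ni}$ has a positive lower bound near $t_0$.

\vskip0.1cm
\noindent\textit{Step 1. An approximate solution off $K$.} Among the closed intervals obtained from $A_n$ by repeated bisection, consider the maximal ones $I$ such that $|I|\le\min_Ir$. They have disjoint interiors and form a locally finite cover of $A_n\setminus K$. By maximality and the Lipschitz property,
\begin{equation}\label{whitney}
|I|\le r\le 2(1+\omega_n)|I|\quad\text{on } I .
\end{equation}
For each endpoint $e$ of these intervals choose $i_e<n$ such that $\rho_{ni_e}(e)=r(e)$.

Let $I=[a,b]$, $i=i_a$ and $j=i_b$. On $I$, both $\rho_{ni}$ and $\rho_{nj}$ are $O(|I|)$. In particular, $I$ is within distance $O(|I|)$ of $A_i$, on which $\Delta_i'-\ell_i\Delta_iP_i$ vanishes. By \eqref{triangle} and Lemma \ref{l:chain}, the functions
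\[
\ell_j-\ell_i,\qquad \Delta_j-\Delta_i,\qquad \Delta_i'-\ell_i\Delta_iP_n
\]
are $O(|I|^\infty)$ on $I$. Fix once and for all a function $\chi$ equal to $0$ near $0$ and to $1$ near $1$, and put
\[
\ell^0=\ell_i+\chi\Big(\frac{t-a}{|I|}\Big)(\ell_j-\ell_i)\quad\text{on } I .
\]
Then $\ell^0-\ell_i=O(|I|^\infty)$. Let $\Hol(\ell^0)$ be the holonomy on $I$ for the curve $P_n$. By Gronwall's inequality, the element
\[
g_I=\Delta_i(a)^{-1}\Delta_j(b)\Hol(\ell^0)^{-1}
\]
satisfies $|g_I-1|\le C_N|I|^N$ for every $N$.

\vskip0.1cm
\noindent\textit{Step 2. Correction near $K$.} Let $t_0\in\partial K$, and note that $\partial K\subset M$. If $I$ is close to $t_0$, then $I$ is short and $i,j\in S(t_0)$. There are two cases.

Suppose first that all the solutions indexed by $S(t_0)$ are trivial near $t_0$. For $I$ close to $t_0$ we then have $\ell^0=0$ and $g_I=1$, and we put $w_I=0$.

Otherwise one of these solutions is not trivial near $t_0$. By (a) and (b), $t_0\in O_n$, and the common Taylor series of the $\ell_i$, $i\in S(t_0)$, is nonsingular at $t_0$. Near $t_0$ the curve $P_n$ lies in $\fh$, so $g_I\in H$. As $I$ tends to $t_0$, the jets of $\ell^0$ on $I$ tend to those of the common Taylor series. So the hypotheses of Lemma \ref{l:cost} hold for all $I$ close to $t_0$, with the same $m$ and $C$. We obtain $w_I\in C_c^\infty(a,b)$ such that
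\[
\Hol(\ell^0+w_I)=\Delta_i(a)^{-1}\Delta_j(b),\qquad w_I=O(|I|^\infty),
\]
and $w_I=0$ if $g_I=1$.

Since $\partial K$ is compact, $w_I$ is now defined, with uniform estimates, for all $I$ sufficiently close to $K$. On such an interval put $\ell_n=\ell^0+w_I$, and let $\Delta_n$ be the solution with $\Delta_n(a)=\Delta_i(a)$. Then $\Delta_n(b)=\Delta_j(b)$. At a common endpoint $e$ of two intervals the values of $\Delta_n$ agree, and $\ell_n=\ell_{i_e}$ on both sides of $e$.

Thus $(\ell_n,\Delta_n)$ is defined on a neighborhood $V$ of $K$ in $A_n$, has values in $H$, and is a smooth solution on $V\setminus K$. By \eqref{whitney} and Gronwall's inequality, each $t\in V\setminus K$ has an index $i=i(t)<n$ such that, at $t$,
\begin{equation}\label{approx}
\rho_{ni}\le Cr,\qquad \ell_n-\ell_i=O(r^\infty),\qquad \Delta_n-\Delta_i=O(r^\infty).
\end{equation}

\vskip0.1cm
\noindent\textit{Step 3. Smoothness and compatibility.} Let $g$ stand for $\ell$ or $\Delta$. Put $G_k=g_n^{(k)}$ on $V\setminus K$, and $G_k(t)=g_i^{(k)}(t)$ for $t\in K$ and $i=i(t)\in S(t)$. Fix $t_0\in K$. For $t$ near $t_0$ we have $i(t)\in S(t_0)$ and $r(t)\le\omega_n|t-t_0|$. So \eqref{approx} gives
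\[
G_k(t)=G_k(t_0)+G_{k+1}(t_0)(t-t_0)+O(|t-t_0|^2).
\]
Hence $G_k'=G_{k+1}$ on $V$ for all $k$. So $g_n$ is smooth, and at $t_0\in K$ it has the Taylor series of $g_i$, for $i\in S(t_0)$. In particular, the differential equation and \eqref{approx} hold on $K$ too.

For $j<n$, write $g_n-g_j=(g_n-g_{i})+(g_{i}-g_j)$ with $i=i(t)$. Since $r\le\rho_{nj}$, the estimates \eqref{approx} and \eqref{triangle} give $g_n-g_j=O(\rho_{nj}^\infty)$ on $V$. Outside a neighborhood of $K$ the function $\rho_{nj}$ has a positive lower bound. So any smooth solution on $A_n$ which agrees with ours near $K$ is compatible with the given ones.

\vskip0.1cm
\noindent\textit{Step 4. Completion.} Let $t_0\in K$. If all the solutions indexed by $S(t_0)$ are trivial near $t_0$, so is the new one. If not, then $t_0\in O_n$, and $\ell_n$ is nonsingular at $t_0$ in case $t_0\in M$. So (a) and (b) hold at the points of $K$. Moreover, at each point $t$ of $\partial K$, and hence of a neighborhood of $\partial K$ in $A_n$, either the solution is trivial near $t$, or $t\in O_n$ and $\ell_n$ is nonsingular at $t$.

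Restrict the solution to the closed $\eta$-neighborhood of $K$ in $A_n$, with $\eta$ small. This is a finite union of intervals. At each endpoint which is interior to $A_n$ and near which the solution is not trivial, use Lemma \ref{l:close} to continue it to the trivial solution across a short interval contained in $O_n$. Define it to be trivial on the rest of $A_n$. The result is a good solution.
\end{proof}

\subsection{Solution of the period problem}

\begin{thmx}\label{thmB}
Let $f:X\to\EE$ be weakly quasi-umbilical and not totally umbilical. At every point of a nonempty open subset of $X$, generic germs of infinitesimal deformations extend to integrable infinitesimal deformations of $f$. Thus $f$ has pairwise noncongruent second order deformations, defined on all of $X$, which depend on one function of one variable.
\end{thmx}

\begin{proof}
Let $x\in U$ and $t_0=t(x)$. For some $m$, one of the $d\times d$ minors of $(\nabla_\ell^kP(t_0))_{k\le m}$ is a nonzero polynomial in the $m$-jet of $\ell$. So generic germs $\ell$ are nonsingular at $t_0$. Fix such a germ and use the notation above.

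Solve \eqref{ode} for $P_1$ near $t_0$, with $\Delta(t_0)=1$. Applying Lemma \ref{l:close} slightly to the left and slightly to the right of $t_0$, we get a good solution on $A_1$ with $\ell_1=\ell$ near $t_0$. By Proposition \ref{p:extend} and induction, there are good, pairwise compatible solutions $(\ell_n,\Delta_n)$ on all the $A_n$.

Put $\Delta=\Delta_n\circ t$ on the interior of $B_n$. If $y$ is interior to both $B_i$ and $B_j$, then $P_i=P_j$ near $t(y)$, since both curves represent $\PP$. So $t(y)\in K_{ij}$, and $\Delta_i(t(y))=\Delta_j(t(y))$ by compatibility. Thus $\Delta$ is well defined and smooth on $X_1$. By (a), it equals $1$ where $0<|\PP|<c_0$, so it extends smoothly by $1$ to all of $X$.

The form $\delta=\Delta^{-1}d\Delta$ equals $\ell_n(t)\PP\,dt$ on the interior of $B_n$ and vanishes near $X\setminus X_1$. So it is an integrable infinitesimal deformation with the prescribed germ at $x$. The last assertion follows from Lemma \ref{l:def}.
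\end{proof}

\begin{remark}
The functional freedom persists modulo reparametrization. Let $\hat f_1$, $\hat f_2$ be two of these deformations, and suppose that $\hat f_2$ is congruent to $\hat f_1\circ\Phi$ for a diffeomorphism $\Phi$ of $X$. Near a nonumbilical point $x=(u_0,v_0)$ we can write $\Phi=(\phi(u),\psi(v))$, with values in one of countably many boxes. By \eqref{hill} and \eqref{hat},
\[
\kappa_1(u,v)=|\phi'|^{3/2}|\psi'|^{-1/2}\,\mathcal{I}\big(\kappa_1(\phi,\psi)\big),
\]
where $\mathcal I$ is a parallel isometry of normal bundles. Along $v=v_0$ this gives a first order equation for $\phi$ which involves finitely many constants. In turn, $\phi$ and $\hat f_1$ determine the invariant $\hat s_1$ of $\hat f_2$ near $x$. So, for fixed $\hat f_1$, the germ $\ell$ of $\hat f_2$ lies in a countable union of finite-dimensional families.
\end{remark}

\section{Global deformations: the case of finite topology}\label{s6}

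\subsection{Surfaces generated by affine plane curves}

We first write the exceptional quasi-umbilical surfaces of \cite[\S4]{MNP} in null coordinates. Let $[\,\cdot\,,\cdot\,]$ denote the determinant on $\R^2$, and realize $\R^{2,3}$ as $\R^2\times\R\times\R^2$ with the quadratic form $(a,z,b)\mapsto z^2+2[a,b]$.

Let $\gamma:\R\to\R^2$ be parametrized by affine arclength, so that $[\gamma',\gamma'']=1$ and $\gamma'''=-k\gamma'$. Every function $k$ on $\R$ arises in this way. Put $\mu=[\gamma,\gamma']$ and $\alpha(u)=\frac12\int_0^u\mu$, and define
\begin{equation}\label{model}
\sigma_\gamma(u,v)=\Big(\gamma',\ \mu,\ \tfrac12\mu\gamma+(v-\alpha)\gamma'\Big).
\end{equation}
Then
\[
(\sigma_\gamma)_u=\big(\gamma'',\ \mu',\ \tfrac12\mu'\gamma+(v-\alpha)\gamma''\big),\qquad (\sigma_\gamma)_v=(0,0,\gamma').
\]
These three vectors are null, and the scalar product of the last two is $-1$. Using $\mu''=1-k\mu$ and $\gamma=\mu'\gamma'-\mu\gamma''$, we find $(\sigma_\gamma)_{uu}=-k\sigma_\gamma+(0,1,\gamma)$. The unit vector $(0,1,\gamma)$ is normal. So $[\sigma_\gamma]$ is quasi-umbilical, with
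\begin{equation}\label{modelinv}
s_1=k,\qquad s_2=0,\qquad \kappa_1=(0,1,\gamma),\qquad\kappa_2=0 .
\end{equation}

Conversely, let $\sigma:\R^2\to\R^{2,3}$ be a normalized lift with $s_1=k(u)$, $s_2=0$, $\kappa_2=0$ and $\langle\kappa_1,\kappa_1\rangle=1$. The frame $(\sigma,\sigma_u,\sigma_v,\tau,\kappa_1)$ has a fixed Gram matrix. By \eqref{hill} and \eqref{weingarten}, it satisfies a linear system whose coefficients depend only on $k$. Hence $\sigma$ and $\sigma_\gamma$ differ by an element of $\mathrm{O}(2,3)$.

We shall use the affine isoperimetric inequality \cite[\S26]{Bl}: a simple closed curve of positive curvature, with affine length $L$ and enclosed area $A$, satisfies $L^3\le8\pi^2A$, with equality only for ellipses.

\subsection{Continuous deformations}

\begin{thmx}\label{thmC}
$(1)$ Let $f:X\to\EE$ be weakly quasi-umbilical, with $\pi_1(X)$ finitely generated. At every point of an open dense subset of $\{d\NN\neq0\}$, all germs of infinitesimal deformations extend to integrable ones. If $f$ is nondegenerate at some point then, for every $k$, it belongs to a smooth $k$-parameter family of pairwise noncongruent second order deformations.

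$(2)$ There is an embedded, regular, quasi-umbilical cylinder in $\mathcal{E}^{1,2}$ such that every second order deformation sufficiently $C^3$-close to it is congruent to it.
\end{thmx}

\begin{proof}
(1) Let $Y\subset X$ be the union of finitely many smooth loops which generate $\pi_1(X)$. In any nonempty open subset of $\{d\NN\neq0\}$ we can find a compact box $B_1$ with $u=t=\theta\circ\NN$, for a suitable $\theta$. Write $\PP=\PP_t$ and take $0<c_0<\min_{B_1}|\PP|$. Cover $Y\cap\{|\PP|\ge c_0\}$ by finitely many compact boxes $B_1,\dots,B_n$ with $u=t$, and define $A_i$, $P_i$ as in Section \ref{s5}.

Choose a compact interval $J\subset A_1$ which misses the boundaries of the closed sets $A_i$ and $\{t\in A_1\cap A_i\mid P_i(t)=P_1(t)\}$. There is $\eta>0$ such that, at each point of $Y$ where $t\in J$, either $\PP=P_1(t)$ or $|\PP-P_1(t)|>\eta$. Let $\chi$ be a function on $\fg$, supported in the ball of radius $\eta$, with $\chi(0)=1$. For a control $w$ supported in the interior of $J$, the form
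\[
\delta_w=w(t)\,\chi\big(\PP-P_1(t)\big)\,\PP\,dt
\]
belongs to $\DD(f)$ by Lemma \ref{l:inf}. It equals $wP_1\,dt$ on $B_1$.

Suppose that $\Hol(w)=1$ for the curve $P_1$, and let $\Psi$ be the corresponding solution equal to $1$ near the ends of $J$. On $Y$, put $\Delta=\Psi(t)$ where $t\in J$ and $\PP=P_1(t)$, and $\Delta=1$ elsewhere. This is a single-valued smooth solution of $\Delta^{-1}d\Delta=\delta_w$ along each generating loop. So $\delta_w$ is integrable.

Let $d$ be the largest value of $\dim W_\ell$ on the interior of $J$. Shrink $J$ so that some control $\ell^*$ is nonsingular on all of it. Any germ $\ell$ at an interior point of $J$ has a representative which equals $\ell^*$ near two points of $J$, one on each side. Lemma \ref{l:close}, applied at these two points, gives a control $w$ with the germ $\ell$ and with $\Hol(w)=1$. This proves the first assertion.

If $f$ is nondegenerate at a point, it is so on an open set. There $\NN$ is not constant, since $P\in\Lambda^2\NN$. We choose $B_1$ in this set. By \eqref{variation}, $\Hol$ is then a submersion to $G$ at $w=0$, on suitable spaces of controls of arbitrarily large finite dimension. In such a space, $\Hol^{-1}(1)$ is near $0$ a submanifold of codimension $\dim G$. Since $w\mapsto\delta_w$ is linear and injective, Lemma \ref{l:def} gives the required families.

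\vskip0.1cm
(2) Let $\gamma_0(u)=(\cos u,\sin u)$, so that $k=\mu=1$ and $\alpha=u/2$. The map $\sigma_{\gamma_0}$ is invariant under $T(u,v)=(u+2\pi,v+\pi)$. It defines a quasi-umbilical embedding $f$ of the cylinder $X=\R^2/T$, whose leaf space is a circle. The infinitesimal deformations of $f$ are the forms $\ell(u)P\,du$, with $\ell$ of period $2\pi$. We claim that
\begin{equation}\label{gap}
\text{if $\ell P\,du$ is integrable and $\ell>-3$ everywhere, then $\ell=0$.}
\end{equation}
This suffices. Indeed, by Lemma \ref{l:def}, every second order deformation $\hat f$ comes from an integrable form, and $\ell=1-\hat s_1$ is computed from the 3-jet of $\hat f$ along one closed transversal.

Let $\ell P\,du=\Delta^{-1}d\Delta$ on $X$. By \eqref{hat}, the lift $\Delta\sigma_{\gamma_0}$ differs by an element of $\mathrm{O}(2,3)$ from $\sigma_\gamma$, where $\gamma$ has $k=1-\ell<4$. So $\sigma_\gamma$ is invariant under $T$. By \eqref{modelinv}, $\gamma$ has period $2\pi$. Then \eqref{model} gives $\alpha(2\pi)=\pi$.

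The vector $\gamma'$ turns monotonically, say $n\ge1$ times in a period. Its first component solves $y''+ky=0$ and has $2n$ zeros in a period. Since $k<4$, Sturm's comparison theorem shows that consecutive zeros are more than $\pi/2$ apart. Hence $n=1$. So $\gamma$ is a simple closed curve of positive curvature, with $L=2\pi$ and $A=\alpha(2\pi)=\pi$. Equality holds in the affine isoperimetric inequality, and $\gamma$ is an ellipse. An ellipse of affine length $2\pi$ has $k=1$, which proves \eqref{gap}.
\end{proof}

\begin{remark}
For this cylinder the linearized period condition $\int_0^{2\pi}\ell P\,du=0$ holds on a subspace of finite codimension in $\DD(f)$. By \eqref{gap}, no nonzero element of that subspace is tangent to a family of deformations. Theorem \ref{thmB} still provides deformations depending on a function, and each nontrivial one has $\min\ell\le-3$.
\end{remark}

\bibliographystyle{amsalpha}
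\begin{thebibliography}{BDPP}

\bibitem[Bl]{Bl}
W. Blaschke, \textit{Vorlesungen \"uber Differentialgeometrie II. Affine Differentialgeometrie}, Springer, Berlin, 1923.

\bibitem[Bo]{Bo}
A. Borel, \textit{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, New York, 1991.

\bibitem[BDPP]{BDPP}
F. E. Burstall, N. M. Donaldson, F. Pedit, and U. Pinkall, \textit{Isothermic submanifolds of symmetric $R$-spaces}, J. Reine Angew. Math. \textbf{660} (2011), 191--243.

\bibitem[BMP]{BMP}
F. Burstall, E. Musso, and M. Pember, \textit{Quartic differentials and harmonic maps in conformal surface geometry}, arXiv:2007.03992.

\bibitem[BPP]{BPP}
F. Burstall, F. Pedit, and U. Pinkall, \textit{Schwarzian derivatives and flows of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61.

\bibitem[BS]{BS}
F. E. Burstall and S. D. Santos, \textit{Special isothermic surfaces of type $d$}, arXiv:1006.3175.

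\bibitem[Cl]{Cl}
J. N. Clelland, \textit{Totally quasi-umbilic timelike surfaces in $\R^{1,2}$}, Asian J. Math. \textbf{16} (2012), 189--208.

\bibitem[Co]{Co}
J.-M. Coron, \textit{Linearized control systems and applications to smooth stabilization}, SIAM J. Control Optim. \textbf{32} (1994), 358--386.

\bibitem[JK]{JK}
V. Jurdjevic and I. Kupka, \textit{Control systems on semi-simple Lie groups and their homogeneous spaces}, Ann. Inst. Fourier (Grenoble) \textbf{31} (1981), 151--179.

\bibitem[Mu]{Mu}
E. Musso, \textit{Deformazione di superfici nello spazio di M\"obius}, Rend. Istit. Mat. Univ. Trieste \textbf{27} (1995), 25--45.

\bibitem[MNP]{MNP}
E. Musso, L. Nicolodi, and M. Pember, \textit{Conformal geometry of quasi-umbilical timelike surfaces}, arXiv:2410.10330.

\bibitem[So]{So}
E. D. Sontag, \textit{Universal nonsingular controls}, Systems Control Lett. \textbf{19} (1992), 221--224.

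\bibitem[Th]{The}
D. The, \textit{Conformal geometry of surfaces in the Lagrangian Grassmannian and second-order PDE}, Proc. Lond. Math. Soc. (3) \textbf{104} (2012), 79--122.

\bibitem[Wa]{Wa}
P. Wang, \textit{Blaschke's problem for timelike surfaces in pseudo-Riemannian space forms}, arXiv:0810.0559.

\bibitem[Wh]{Wh}
H. Whitney, \textit{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
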